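\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ra}{\widetilde{R}}
\newcommand{\Klin}{K^*_{\textup{linear}}}
\newcommand{\Kar}{K^*_{\textup{arith}}}
\newcommand{\Kf}{K_{\textup{forward}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}

\title{Non-Linear Codes for Distributed Matrix Multiplication: The Matrix Multiplication Exponent as an Information-Theoretic Limit}
\author{Claude}
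\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coded distributed matrix multiplication, where each worker multiplies two small coded matrices and a master decodes the product of the inputs from the fastest workers. For linear codes, the number of workers that the master must wait for (the recovery threshold) is governed by bilinear complexity. Yu, Maddah-Ali, and Avestimehr asked whether non-linear codes can do better. We prove that fast matrix multiplication is an information-theoretic limit. Over every finite field, for inputs whose aspect ratio exceeds a polynomial in the partitioning parameters, arbitrary encoders and decoders need at least as many workers as the asymptotic bilinear complexity, up to rounding. In particular, for an $n\times n\times n$ partitioning, the optimum recovery threshold among all codes is $n^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication. We also show that, as the inner dimension grows, every code can be replaced by an additive code with the same recovery threshold and a vanishing loss in rate. In characteristic zero, with arbitrary encoders and arithmetic decoders, we characterize the optimum threshold up to a subpolynomial factor for inputs of every shape. For large square inputs, we show that non-linear codes with almost linear decoding complexity cannot improve the exponent achieved by linear codes.
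\end{abstract}

\section{Introduction}

A large matrix product is often computed by dividing it among many workers, and the slowest of them then determines the running time. Coding removes this bottleneck: the workers receive redundant tasks, so that any sufficiently large set of results determines the product \cite{lee,poly,matdot,YMA}.

The standard formulation is due to Yu, Maddah-Ali, and Avestimehr \cite{YMA}. A master wants $C=A^\intercal B$, where $A$ is $s\times r$ and $B$ is $s\times t$. Each worker stores an $\frac sp\times\frac rm$ matrix computed from $A$ and an $\frac sp\times\frac tn$ matrix computed from $B$, and returns their product. The \emph{recovery threshold} is the number of results that always suffices for decoding. Let $K^*$ be its optimum over all codes, and $\Klin$ its optimum over codes that take linear combinations of blocks. Using entangled polynomial codes, it was shown in \cite{YMA} that
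\begin{equation}\label{eq:YMA}
R(p,m,n)\le \Klin\le 2R(p,m,n)-1,
\end{equation}
where $R(p,m,n)$ is the bilinear complexity of multiplying an $m\times p$ matrix by a $p\times n$ matrix.

The lower bound in \eqref{eq:YMA} holds because a linear code is a bilinear algorithm. A general code need not resemble an algorithm at all, since its encoders and decoder may be arbitrary tables. For such codes, the converses in \cite{poly,YMA} are the cut-set bounds $pm$, $pn$, and $mn$. When $p=m=n$, they leave $K^*$ anywhere between $n^2$ and $n^{\omega+o(1)}$. The authors of \cite{YMA} asked whether non-linear codes can outperform linear ones, particularly for large inputs and with efficient decoding. Later work has extended the constructions to secure, private, and batch computation \cite{YA}, proved further bounds for linear schemes \cite{MH}, and studied the download capacity of secure multiplication \cite{JJ}. To our knowledge, no converse has connected general codes to bilinear complexity.

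In this paper, we establish this connection. Let $\Ra(p,m,n)$ be the asymptotic bilinear complexity, so that $\Ra(n,n,n)=n^\omega$. Over every finite field, we show that $K^*\ge\Ra(p,m,n)-\frac12$ once $s/\max\{r,t\}$ exceeds a polynomial in $pmn$. Hence $\Klin\le (K^*)^{1+o(1)}$ for such inputs. The encoders and the decoder have unlimited computing power here, so the result also gives a description of $\omega$ in terms of what information determines what.

We then prove an exact statement. As $s$ grows, any code can be converted into an additive code with the same workers and the same recovery threshold, at the cost of a vanishing fraction of the rows. For example, when $r=t=p=m=n=2$ over the binary field, the seven workers of Strassen's algorithm are necessary for all codes, although the cut-set bound is four.

Some condition on the shape is needed, because for square inputs the workers can forward $A$ and $B$ and let the master multiply them. In characteristic zero, we show that forwarding is the only way to improve the exponent of linear codes. We also show that a master with almost linear decoding complexity cannot improve it for large square inputs.

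Our main technical result is a linearization theorem for arbitrary bilinear maps with small outputs (Proposition \ref{prop:lin}). It relies on the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{GGMT1,GGMT2}, and it borrows several ideas. Turning a biased inner product into an exact one by Freiman--Ruzsa theory is the \emph{approximate duality} method of \cite{BR,BLR,BDL}. We need a version that treats exponentially many bilinear forms at once, with polynomial losses. Passing to spread sets is a familiar step in communication complexity and additive combinatorics \cite{GPW,KM}. Lemma \ref{lem:low} combines the field extension technique of Chen and Ye \cite{CY} with the tangent space argument of \cite{AKZ,CM}. Lemma \ref{lem:robust} uses Borel-fixed subspaces, as in \cite{LM}. In characteristic zero, our use of mixed second derivatives goes back to Strassen \cite{Str73} and Abelson \cite{Abelson}.

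\section{System Model and Problem Formulation}

We follow the model of \cite{YMA}. The inputs are $A\in\F^{s\times r}$ and $B\in\F^{s\times t}$, where $p\mid s$, $m\mid r$, and $n\mid t$. Worker $i\in\{0,\dots,N-1\}$ stores
\[
\tilde A_i=f_i(A)\in\F^{\frac sp\times\frac rm},\qquad \tilde B_i=g_i(B)\in\F^{\frac sp\times\frac tn},
\]
and returns $\tilde C_i=\tilde A_i^\intercal\tilde B_i$. A \emph{computation strategy} consists of the encoding functions $f_i,g_i$ and a decoding function $d_\cK$ for each set $\cK$ of workers. It is \emph{$K$-recoverable} if $d_\cK(\{\tilde C_i\}_{i\in\cK})=A^\intercal B$ for all inputs and all $\cK$ of size $K$. The least such $K$ is its \emph{recovery threshold}. The \emph{optimum recovery threshold} $K^*$ is the minimum over all strategies. It may depend on $r,s,t$ and $\F$.

\begin{definition}
A strategy is a \emph{linear code} if each $\tilde A_i$ is a linear combination of the $pm$ blocks of $A$, each $\tilde B_i$ is a linear combination of the $pn$ blocks of $B$, and each block of $C$ is decoded as a linear combination of the results. The optimum threshold among linear codes is $\Klin$. More generally, a strategy is an \emph{additive code} if its encoding and decoding functions are linear over the prime field of $\F$.
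\end{definition}

Over an infinite field, one symbol can encode a whole matrix, so two workers could deliver both inputs to an unrestricted decoder. In characteristic zero we therefore restrict the decoder, while the encoders remain arbitrary.

\begin{definition}
A decoding function is \emph{arithmetic} if it selects, by an arbitrary rule, one of finitely many straight-line programs and runs it on the received symbols. The programs may use field constants and the operations $+,-,\times,/$. The \emph{cost} of the decoder is the largest number of multiplications and divisions in one program, not counting multiplications by constants. The optimum threshold among strategies with arithmetic decoders is $\Kar$.
\end{definition}

\section{Main Results}

We state our results in terms of the following quantity.

\begin{definition}
The \emph{bilinear complexity} $R(p,m,n)$ is the tensor rank of multiplying an $m\times p$ matrix by a $p\times n$ matrix over $\F$. The \emph{asymptotic bilinear complexity} is
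\[
\Ra(p,m,n)\triangleq\lim_{k\to\infty}R(p^k,m^k,n^k)^{1/k}.
\]
\end{definition}

It depends on $\F$ only through the characteristic, and satisfies $\Ra(n,n,n)=n^\omega$ and $\max\{pm,pn,mn\}\le\Ra\le R\le pmn$ \cite{Str88,BCS}. We omit the arguments when they are $(p,m,n)$. In exponents, $o(1)$ denotes a quantity that tends to zero as $pmn\to\infty$, at a rate depending only on the characteristic.

\begin{theorem}\label{th:main}
For every prime $\ell$ there is a constant $C_\ell$ with the following property. Let $\F$ be a finite field of size $q$ and characteristic $\ell$, let $0<\epsilon<1$, and suppose that
\begin{equation}\label{eq:tall}
s\ge(2pmn/\epsilon)^{C_\ell}\max\{r,t\}.
\end{equation}
Then
\[
K^*\ge(1-\epsilon)\Ra(p,m,n).
\]
Moreover, for independent uniform inputs, any decoder that uses a fixed set of fewer than $(1-\epsilon)\Ra(p,m,n)$ workers is correct with probability less than $q^{-\epsilon^3rt/3000}$.
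\end{theorem}

\begin{corollary}\label{cor:main}
If $q\ge N\ge R(p,m,n)$ and $s\ge(2pmn)^{2C_\ell}\max\{r,t\}$, then
\[
\Ra(p,m,n)-\tfrac12\le K^*\le\Klin\le\Ra(p,m,n)^{1+o(1)}.
\]
In particular, $K^*=n^{\omega+o(1)}$ when $p=m=n$.
\end{corollary}

\begin{remark}
Condition \eqref{eq:tall} involves only the aspect ratio. It allows $r$, $s$, and $t$ to grow in proportion, and it does not depend on the size of the field within a given characteristic.
\end{remark}

\begin{remark}
Corollary \ref{cor:main} identifies the optimal exponent without evaluating it. It is known that $2\le\omega\le9/4$ over every field \cite{OAI,AVZ}. For tall inputs, the cut-set bound has the right exponent if and only if $\omega=2$. Any family of codes with exponent below $9/4$, however inefficient its encoders and decoders, would give $\omega<9/4$.
\end{remark}

Our second result has no loss in the recovery threshold, and it preserves the tolerance to stragglers.

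\begin{theorem}\label{th:add}
Fix a finite field $\F$, parameters $p,m,n,N,r,t$, and $0<\epsilon<1$. The following holds for all sufficiently large $s$. If there is a $K$-recoverable strategy for inputs with $s$ rows, then there is a $K$-recoverable additive code for inputs with $\lceil(1-\epsilon)s\rceil$ rows, using the same $N$ workers and coded matrices of the same sizes.
\end{theorem}

Thus additive codes achieve capacity for every $N$ and $K$, when rate is measured as the number of input rows per stored row. This yields exact thresholds above the cut-set bound.

\begin{corollary}\label{cor:HK}
Let $\F=\F_2$ and $r=t=m=n=2$. For every $p$ and all sufficiently large $s$, the least number of workers in any valid strategy is $\lceil7p/2\rceil=R(p,2,2)$.
\end{corollary}

We next consider inputs of arbitrary shape. Define
\[
\Kf\triangleq\max\Big\{pm,\ pn,\ \frac{mns}{\min\{r,t\}}\Big\}.
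\]
Up to a constant, this is the number of workers needed to deliver both inputs to the master.

\begin{theorem}\label{th:zero}
Let $\F$ have characteristic zero, let $N\ge R(p,m,n)$, and let $\frac rm,\frac sp,\frac tn\ge2$. Then
\[
\frac1{6000}\min\{\Ra,\Kf\}\le\Kar\le\min\{\Ra^{1+o(1)},\lceil9\Kf\rceil\}.
\]
\end{theorem}

\begin{remark}\label{rem:LU}
Forwarding does beat every linear code for square inputs. Let $p=m=n$ and $r=s=t=nb$. Take $\tilde A_i^\intercal$ unit lower triangular and $\tilde B_i$ unit upper triangular. Their product determines both, so each worker delivers $b(b-1)/2$ symbols about each input. If $|\F|\ge N\ge 2n^2+1$ and $b\ge2n^2+1$, Reed--Solomon coding gives threshold $2n^2+1$. On the other hand, $\Klin\ge R(n,n,n)\ge\frac52n^2-3n$ \cite{Blaser}, which is larger for $n\ge7$.
\end{remark}

In Remark \ref{rem:LU}, the master performs the whole multiplication. Our last result treats the efficient decoders asked about in \cite{YMA}.

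\begin{theorem}\label{th:eff}
Let $\F$ have characteristic zero and let $r=s=t=M$. For all $p,m,n$ there is $\eta>0$ such that, for all sufficiently large $M$, every $K$-recoverable strategy with arithmetic decoders of cost at most $M^{2+\eta}$ satisfies
\[
K\ge\Ra(p,m,n).
\]
If $p=m=n\ge2$, then for every $M$, the threshold $K$ and the decoding cost $D$ satisfy
\begin{equation}\label{eq:trade}
\frac K{n^\omega}+\frac{2D}{M^\omega}\ge1.
\end{equation}
\end{theorem}

For fixed $p,m,n$, linear codes decode in $O(M^2)$ operations. So the optimum threshold under almost linear decoding complexity is $\Ra^{1+o(1)}$.

In Section \ref{sec:lin}, we develop the linearization technique and prove Theorem \ref{th:add}. Section \ref{sec:conv} contains the converses for Theorems \ref{th:main}, \ref{th:zero}, and \ref{th:eff}. Section \ref{sec:ach} gives the matching upper bounds.

\section{Linearization of Computation Strategies}\label{sec:lin}

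In this section and the appendix, vector spaces are finite-dimensional over $\F_\ell$, logarithms have base $\ell$, and $\chi(x)=\exp(2\pi ix/\ell)$. A bar denotes extension of scalars to the algebraic closure. The constants $C_0,\dots,C_3\ge1$ depend only on $\ell$.

\subsection{Illustrating Example}

We first outline why six workers do not suffice when $\F=\F_2$, $r=t=p=m=n=2$, and $s$ is large. Each worker returns one bit, an inner product of length $s/2$. Put
\[
X=(A,f_0(A),\dots,f_5(A)),\qquad Y=(B,g_0(B),\dots,g_5(B)).
\]
The six results and the four entries of $C$ are all bilinear forms in $(X,Y)$. The non-linearity of the encoders now lies only in the sets over which $X$ and $Y$ range.

Some list of six results occurs with probability at least $2^{-6}$, and it determines $C$. By Fourier expansion, each entry of $C$ has correlation at least $2^{-6}$ with a parity of the results. So the difference of these two bilinear forms is biased.

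A bias may be caused by a few exceptional inputs. To exclude this, we restrict $X$ and $Y$ beforehand to large subsets that are not concentrated on any subspace. On such sets, every biased form has low rank. Removing $o(s)$ dimensions then turns the four correlations into identities. We obtain a bilinear algorithm with $3s$ multiplications for inputs with $s-o(s)$ rows, whereas $3.5$ multiplications per row are necessary \cite{HK}.

For general $r$ and $t$, we cannot afford to remove dimensions separately for each of the $rt$ outputs. Lemma \ref{lem:low} handles all outputs together.

\subsection{Spread Sets}

\begin{definition}
A nonempty set $S$ is \emph{$\gamma$-spread with direction $U$} if it lies in a coset of the subspace $U$, and every coset of every subspace $U'\subseteq U$ contains at most a fraction $\ell^{-\gamma\dim(U/U')}$ of $S$.
\end{definition}

\begin{lemma}\label{lem:extract}
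Every nonempty set $S$ in a space of dimension $d$ has a $\gamma$-spread subset of size at least $\ell^{-\gamma d}|S|$.
\end{lemma}
\begin{proof}
Choose a coset $x+U$ that maximizes $|S\cap(x+U)|\ell^{-\gamma\dim U}$, and take $S\cap(x+U)$. Comparison with the whole space gives the size bound. Comparison with cosets inside $x+U$ gives spreadness.
\end{proof}

For a distribution $\nu$, let $H_2(\nu)=-\log\sum_x\nu(x)^2$, and let $\nu^{*k}$ be the distribution of a sum of $k$ independent samples. The support of $\nu$ has at least $\ell^{H_2(\nu)}$ elements. The next lemma is proved in Appendix \ref{app:mix}.

\begin{lemma}\label{lem:mix}
For each $0<\gamma\le\frac12$ there is a positive integer $k=k(\gamma)\le\gamma^{-C_1}$ such that the uniform distribution $\nu$ on any $\gamma$-spread set with direction $U$ satisfies
\[
H_2(\nu^{*k})\ge(1-\gamma^2)\dim U.
\]
\end{lemma}

\begin{lemma}\label{lem:bias}
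Let $0<\gamma\le\frac12$ and $k=k(\gamma)$. Let $X,Y$ be independent and uniform on $\gamma$-spread sets with directions $U,V$. If a bilinear form $\varphi$ on the ambient spaces satisfies $|\E\chi(\varphi(X,Y))|\ge\ell^{-h}$, then
\[
\rk(\varphi|_{U\times V})\le\gamma\min\{\dim U,\dim V\}+\frac{(2k+1)(h+1)}\gamma.
\]
\end{lemma}
\begin{proof}
By symmetry, assume $\dim V\le\dim U$. Let $\nu$ be the distribution of $Y$, translated into $V$. For $\xi\in V^*$ put $\hat\nu(\xi)=\sum_v\nu(v)\chi(\xi(v))$, and let $\Omega=\{\xi:|\hat\nu(\xi)|\ge\ell^{-h-1}\}$. By Parseval's identity and Lemma \ref{lem:mix},
\[
|\Omega|\,\ell^{-2k(h+1)}\le\sum_\xi|\hat\nu(\xi)|^{2k}=\ell^{\dim V-H_2(\nu^{*k})}\le\ell^{\gamma^2\dim V}.
\]
Let $\xi_X=\varphi(X,\cdot)|_V$. The hypothesis gives $\E|\hat\nu(\xi_X)|\ge\ell^{-h}$, so $\Pr[\xi_X\in\Omega]\ge\ell^{-h}-\ell^{-h-1}\ge\ell^{-h-1}$.

Let $\rho$ be the rank in question. Each value of $\xi_X$ confines $X$ to a coset of a subspace of codimension $\rho$ in $U$. Hence $\ell^{-h-1}\le|\Omega|\ell^{-\gamma\rho}$. Combining the two bounds on $|\Omega|$ proves the lemma.
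\end{proof}

\subsection{Spaces with Many Forms of Low Rank}

We use the theorem that multiplication in $\F_{\ell^j}$ has bilinear complexity at most $C_2j$ over $\F_\ell$, for every $j\ge1$ \cite{CC,Ballet}.

\begin{lemma}\label{lem:low}
Let $w\mapsto\varphi_w$ be a linear map from $W$ to the bilinear forms on $U\times V$. Suppose that $S\subseteq W$ has size at least $\ell^{-\Delta}|W|$, and that $\rk\varphi_{w-w'}\le\rho$ for all $w,w'\in S$. Then there are subspaces $U'\subseteq\overline U$, $V'\subseteq\overline V$, $W'\subseteq\overline W$, of codimensions at most $C_2\rho$, $C_2\rho$, $C_2\Delta$ respectively, such that $\varphi_w(u,v)=0$ for all $u\in U'$, $v\in V'$, $w\in W'$.
\end{lemma}
\begin{proof}
Let $Z=\{w\in\overline W:\rk\varphi_w\le C_2\rho\}$. We first show that this variety is large. Fix $j$, let $\mathbb L=\F_{\ell^j}$, and write
\[
xy=\sum_{i=1}^J\xi_i(x)\eta_i(y)z_i\qquad(x,y\in\mathbb L),
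\]
where $J\le C_2j$, the $\xi_i,\eta_i$ are $\F_\ell$-linear forms, and $z_i\in\mathbb L$. For $w\in W\otimes\mathbb L$ put $w_i=(\mathrm{id}\otimes\xi_i)(w)\in W$. As an $\F_\ell$-linear map from $V\otimes\mathbb L$ to $U^*\otimes\mathbb L$, we have
\[
\varphi_w=\sum_{i=1}^J\varphi_{w_i}\otimes\big(y\mapsto\eta_i(y)z_i\big).
\]
The second factors have rank at most one. Therefore
\begin{equation}\label{eq:ext}
j\cdot\rk_{\mathbb L}\varphi_w\le\sum_{i=1}^J\rk\varphi_{w_i}.
\end{equation}

Choose independent uniform shifts $y_1,\dots,y_J\in W$. For each $w$, all the $w_i+y_i$ lie in $S$ with probability at least $\ell^{-\Delta J}$. So for some shifts, this holds for at least $|\mathbb L|^{\dim W-C_2\Delta}$ elements $w$. By \eqref{eq:ext}, the difference of any two such elements lies in $Z$. Thus $Z$ has at least $|\mathbb L|^{\dim W-C_2\Delta}$ points over $\mathbb L$. A fixed variety $Z$ has $O(|\mathbb L|^{\dim Z})$ such points. Letting $j\to\infty$ gives $\dim Z\ge\dim W-C_2\Delta$.

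Let $Z_0$ be an irreducible component of largest dimension. Choose $w^\circ\in Z_0$ at which the rank takes its largest value $\rho_0\le C_2\rho$ on $Z_0$, and choose bases in which
\[
\varphi_{w^\circ}=\begin{bmatrix}I_{\rho_0}&0\\0&0\end{bmatrix}.
\]
The minors of $\varphi_w$ of order $\rho_0+1$ that contain the upper left block vanish on $Z_0$. Their differentials at $w^\circ$ are the entries of the lower right block. So this block is zero for every $w$ in the Zariski tangent space $W'$ of $Z_0$ at $w^\circ$, and $\dim W'\ge\dim Z_0$. Take $U'$ and $V'$ to be the left and right kernels of $\varphi_{w^\circ}$.
\end{proof}

\subsection{General Linearization}

We now show that a non-linear reduction between bilinear maps with small outputs contains a linear one.

\begin{proposition}\label{prop:lin}
Let $Q:\cA\times\cB\to\cC$ and $P:\tilde\cA\times\tilde\cB\to\tilde\cC$ be bilinear maps. Let $\kappa\ge2$ and $0<\delta\le\frac12$. Suppose that $\cA,\cB,\cC$ have dimensions $a,b,c\ge1$, that $\tilde\cA,\tilde\cB,\tilde\cC$ have dimensions at most $(\kappa-1)a$, $(\kappa-1)b$, $(\kappa-1)c$, and that
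\begin{equation}\label{eq:hyp}
\min\{a,b\}\ge(\kappa/\delta)^{C_3}c.
\end{equation}
Suppose that some functions $f,g,d$ satisfy
\[
\Pr\big[d(P(f(A),g(B)))=Q(A,B)\big]\ge\ell^{-\delta c/4}
\]
for independent uniform $A,B$. Then there are subspaces $\cA'\subseteq\overline\cA$, $\cB'\subseteq\overline\cB$, $\cC'\subseteq\overline\cC{}^*$ of codimensions at most $\delta a,\delta b,\delta c$, and linear maps $f',g',d'$ over $\overline\F_\ell$, such that
\begin{equation}\label{eq:restr}
\lambda(Q(A,B))=d'(\lambda)\big(P(f'(A),g'(B))\big)\qquad(A\in\cA',\ B\in\cB',\ \lambda\in\cC').
\end{equation}
Here $d'(\lambda)$ is a linear form on the output space of $P$.
\end{proposition}

\begin{proof}
Set
\[
\gamma'=\frac\delta{4C_2\kappa},\quad k'=k(\gamma'),\quad\gamma=\frac\delta{8C_2k'\kappa},\quad k=k(\gamma),\quad h=\frac{2\kappa c}\delta,\quad\sigma=\ell^{-\delta c/2}.
\]
Since $\kappa/\delta\ge4$, each of $1/\gamma$, $k$, and $(h+1)/c$ is at most a fixed power of $\kappa/\delta$. We can thus choose $C_3$ so that \eqref{eq:hyp} implies
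\begin{equation}\label{eq:par}
\gamma^2\min\{a,b\}\ge(2k+1)(h+1).
\end{equation}

Let $X=(A,f(A))$ and $Y=(B,g(B))$. We regard both $Q$ and $P$ as bilinear maps on $(\cA\oplus\tilde\cA)\times(\cB\oplus\tilde\cB)$, with $Q$ reading the first components and $P$ the second. For $(\lambda,\mu)\in\cC^*\oplus\tilde\cC^*$, define the bilinear form
\[
\varphi_{\lambda,\mu}=\lambda\circ Q-\mu\circ P.
\]

\emph{Step 1: Fixing one reply.} For $\tau\in\tilde\cC$, let
\[
\psi_\tau=\one\{P(X,Y)=\tau\}\big(\one\{Q(X,Y)=d(\tau)\}-\sigma\big).
\]
Then $\sum_\tau\E\psi_\tau\ge\sigma(\ell^{\delta c/4}-1)\ge\sigma\delta/6$. Hence some $\tau$ satisfies
\[
\E\psi_\tau\ge\ell^{-\kappa c}\delta/6\ge2\ell^{-h}.
\]
The last inequality holds because $h-\kappa c\ge3/\delta\ge\log_2(12/\delta)$. Fix this $\tau$ and put $z=d(\tau)$.

\emph{Step 2: Passing to spread sets.} The graph of $f$ has $\ell^a$ points in a space of dimension at most $\kappa a$. Using Lemma \ref{lem:extract}, remove $\gamma$-spread pieces from it until less than a fraction $\ell^{-\gamma a}$ remains. Each piece has at least $\ell^{(1-2\gamma\kappa)a}$ points. Do the same for $g$.

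By \eqref{eq:par}, the probability that $X$ or $Y$ lies in a remainder is at most $2\ell^{-h-1}\le\ell^{-h}$. Since $\psi_\tau\le1$, its conditional expectation on some pair of pieces is at least $\ell^{-h}$. From now on, let $X,Y$ be independent and uniform on these pieces, and let $U,V$ be their directions. Writing $\pi=\Pr[P=\tau]>0$, we have
\begin{equation}\label{eq:good}
\Pr[P=\tau,\ Q=z]\ge\sigma\pi+\ell^{-h}.
\end{equation}
The first piece projects injectively to $\cA$. So the projection of $U$ to $\cA$ has codimension at most $2\gamma\kappa a\le\delta a/4$. Likewise, the projection of $V$ to $\cB$ has codimension at most $\delta b/4$.

\emph{Step 3: Finding many forms of low rank.} For $\lambda\in\cC^*$, put
\[
F(\lambda)=\E\big[\one\{P=\tau\}\chi(\lambda(Q-z))\big].
\]
The average of $F$ is the left side of \eqref{eq:good}, and $|F|\le\pi$. Therefore $|F(\lambda)|\ge\ell^{-h}$ for at least a fraction $\sigma$ of all $\lambda$. Substituting
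\begin{equation}\label{eq:fourier}
\one\{P=\tau\}=\frac1{|\tilde\cC|}\sum_{\mu\in\tilde\cC^*}\chi(\mu(\tau-P)),
\end{equation}
we find for each such $\lambda$ a $\mu(\lambda)$ with $|\E\chi(\varphi_{\lambda,\mu(\lambda)}(X,Y))|\ge\ell^{-h}$. Let $\Gamma$ be the set of these pairs $(\lambda,\mu(\lambda))$, so that $|\Gamma|\ge\ell^{(1-\delta/2)c}$. By Lemma \ref{lem:bias} and \eqref{eq:par},
\[
\rk(\varphi_w|_{U\times V})\le\rho\triangleq2\gamma\kappa\min\{a,b\}\qquad(w\in\Gamma).
\]

\emph{Step 4: Obtaining exact identities.} Use Lemma \ref{lem:extract} to find a $\gamma'$-spread subset $\Gamma'\subseteq\Gamma$, with direction $W$. It projects injectively to $\cC^*$. So the projection of $W$ has codimension at most $(\delta/2+\gamma'\kappa)c\le3\delta c/4$.

Let $S$ be the $k'$-fold sumset of $\Gamma'$, translated into $W$. By Lemma \ref{lem:mix}, $|S|\ge\ell^{-\gamma'^2\kappa c}|W|$. A difference of two elements of $S$ is a signed sum of $2k'$ elements of $\Gamma$, so its form has rank at most $2k'\rho$ on $U\times V$. Lemma \ref{lem:low} gives subspaces $U',V',W'$ on which $\varphi_w(u,v)=0$, with
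\[
\codim U',\ \codim V'\le2C_2k'\rho=\tfrac\delta2\min\{a,b\},\qquad\codim W'\le C_2\gamma'^2\kappa c\le\tfrac\delta4c.
\]
Their projections $\cA',\cB',\cC'$ therefore have the required codimensions. Choose linear sections $A\mapsto(A,f'(A))\in U'$, $B\mapsto(B,g'(B))\in V'$, and $\lambda\mapsto(\lambda,d'(\lambda))\in W'$. The identity $\varphi_w(u,v)=0$ becomes \eqref{eq:restr}.
\end{proof}

\subsection{Optimality of Additive Codes}

When $r$ and $t$ are fixed, we can treat the outputs one at a time. This keeps the code over the original field and handles all decoding sets together.

\begin{proof}[Proof of Theorem \ref{th:add}]
Let $|\F|=\ell^e$, and view all spaces over $\F_\ell$. Let $\gamma>0$ be small. Constants in $O(\cdot)$ are independent of $s$, and of $\gamma$ unless indicated. Apply Lemma \ref{lem:extract} to the graphs of $(f_0,\dots,f_{N-1})$ and $(g_0,\dots,g_{N-1})$. Let $X,Y$ be independent and uniform on the resulting sets. Their directions $U,V$ project onto subspaces of the input spaces of codimension $O(\gamma s)$.

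Let $Q$ be the product $A^\intercal B$. For a set $\cK$ of $K$ workers, let $P_\cK$ be the list of their results. Some value $\tau$ of $P_\cK(X,Y)$ has probability at least $\ell^{-h}$, where $h=Nert$, and $Q(X,Y)$ is constant on this event. By \eqref{eq:fourier}, for every $\lambda$ there is $\mu$ with $|\E\chi(\lambda(Q)-\mu(P_\cK))|\ge\ell^{-h}$. By Lemma \ref{lem:bias}, this form has rank $O(\gamma s)+O_\gamma(1)$ on $U\times V$.

Take one such form for each $\cK$ and each $\lambda$ in a basis. There are $O(1)$ of them. Let $U'\subseteq U$ be the intersection of their left kernels. On $U'\times V$, the map $Q$ is an $\F_\ell$-linear function of $P_\cK$, for every $\cK$. Choosing linear sections, we obtain a $K$-recoverable additive code for inputs in the projections $\cA',\cB'$ of $U',V$. Both have codimension at most $\Delta=O(\gamma s)+O_\gamma(1)$.

It remains to embed full matrices in $\cA'$ and $\cB'$. Let
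\[
E_A=\{v\in\F^s:vw^\intercal\in\cA'\text{ for all }w\in\F^r\}.
\]
This is an $\F$-subspace. It suffices to test the $er$ vectors $w$ of an $\F_\ell$-basis, so its codimension over $\F$ is at most $r\Delta$. Every matrix with columns in $E_A$ lies in $\cA'$. Define $E_B$ similarly.

The dot product has rank at least $s-(r+t)\Delta$ on $E_A\times E_B$. Taking $\gamma$ small and then $s$ large makes this at least $s'=\lceil(1-\epsilon)s\rceil$. So there are $s\times s'$ matrices $G$ and $H$, with columns in $E_A$ and $E_B$ respectively, such that $G^\intercal H=I$. Given inputs $A,B$ with $s'$ rows, apply the additive code to $GA$ and $HB$. It returns $A^\intercal B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HK}]
Hopcroft and Kerr \cite{HK} proved that $R(u,2,2)=\lceil7u/2\rceil$ over $\F_2$ for every $u$. (Bilinear complexity is symmetric in its arguments.) This gives achievability. Conversely, by Theorem \ref{th:add}, a valid strategy with $N<\lceil7p/2\rceil$ workers would give a bilinear algorithm with $Ns/p$ multiplications for inputs with $\lceil(1-\epsilon)s\rceil$ rows. Hence $N\ge(1-\epsilon)7p/2$. For $\epsilon<1/(7p)$ this exceeds $(7p-1)/2$, a contradiction.
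\end{proof}

\section{Converses}\label{sec:conv}

\subsection{Matrix Multiplication on Large Subspaces}

In this subsection, a tensor is a trilinear form over an algebraically closed field. A bilinear map $Q$ is identified with the tensor $\lambda(Q(A,B))$. We write $T'\le T$ if $T'$ is obtained from $T$ by linear substitutions in the three arguments. A \emph{degeneration} of $T$ is a tensor in the Zariski closure of the set of such $T'$. We write $\langle r,s,t\rangle$ for multiplication of an $r\times s$ matrix by an $s\times t$ matrix, and $e\odot T$ for the direct sum of $e$ copies of $T$.

A \emph{spectral point} is a nonnegative function $\zeta$ on tensors that is monotone under $\le$, additive under direct sums, multiplicative under tensor products, and equal to $1$ on $\langle1,1,1\rangle$. We use three results of Strassen \cite{Str88}. Spectral points are monotone under degeneration. Each has exponents $\alpha_1,\alpha_2,\alpha_3\in[0,1]$ with
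\begin{equation}\label{eq:power}
\zeta(\langle r,s,t\rangle)=r^{\alpha_1}s^{\alpha_2}t^{\alpha_3}.
\end{equation}
Finally, $\Ra(p,m,n)=\max_\zeta\zeta(\langle m,p,n\rangle)$. Throughout this section, $\zeta^*$ denotes a maximizer, and $T_0=\langle\frac rm,\frac sp,\frac tn\rangle$ is the task of one worker. Thus
\begin{equation}\label{eq:cancel}
\zeta^*(\langle r,s,t\rangle)=\Ra\cdot\zeta^*(T_0).
\end{equation}

\begin{lemma}\label{lem:robust}
Let $0<\theta\le\frac19$ and $T=e\odot\langle r,s,t\rangle$. Let $T'$ be obtained by restricting each argument of $T$ to a subspace whose codimension is at most a fraction $\theta^3$ of the dimension. Then $\zeta(T')\ge(1-9\theta)\zeta(T)$ for every spectral point $\zeta$.
\end{lemma}
\begin{proof}
Write $T=\sum_{i=1}^e\operatorname{tr}(X_iY_iZ_i)$, where $X_i,Y_i,Z_i$ have sizes $r\times s$, $s\times t$, $t\times r$. It is invariant under
\[
(X_i,Y_i,Z_i)\mapsto(F_iX_iG_i^{-1},\ G_iY_iH_i^{-1},\ H_iZ_iF_i^{-1}),
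\]
where $F_i,G_i,H_i$ are invertible upper triangular matrices. These form a connected solvable group. Consider the orbit of the given triple of subspaces in the product of three Grassmannians. By Borel's fixed point theorem \cite[Theorem 10.4]{Borel}, the closure of this orbit contains a fixed triple. Let $T''$ be the restriction of $T$ to it.

On a standard affine chart around the fixed triple, the subspaces have bases that vary polynomially, and so does the restricted tensor. At points of the orbit, this tensor is isomorphic to $T'$. Hence $T''$ is a degeneration of $T'$, and $\zeta(T')\ge\zeta(T'')$.

In each of the three argument spaces, the diagonal matrices act on the matrix units by distinct characters. So each fixed subspace is spanned by matrix units. Invariance under triangular matrices gives more: if position $(x,y)$ of $X_i$ is missing, then so is every position $(x',y')$ with $x'\ge x$ and $y'\le y$. The same holds for $Y_i$ and $Z_i$.

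By Markov's inequality, for at least $(1-3\theta)e$ indices $i$, each of $X_i,Y_i,Z_i$ has at most a fraction $\theta^2$ of its positions missing. For each such $i$, delete the first and last $\lfloor\theta r\rfloor$ indices from $\{1,\dots,r\}$, and likewise for $s$ and $t$. No remaining position is missing, since that would force more than a fraction $\theta^2$ of its matrix to be missing. Thus copy $i$ contains a full matrix multiplication with each dimension reduced by at most a fraction $2\theta$. By \eqref{eq:power},
\[
\zeta(T'')\ge(1-3\theta)(1-2\theta)^3\zeta(T)\ge(1-9\theta)\zeta(T).\qedhere
\]
\end{proof}

\subsection{Information Theoretic Converse over Finite Fields}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to prove the second statement. Suppose that $K<(1-\epsilon)\Ra$ workers allow decoding with probability at least $q^{-\epsilon^3rt/3000}$. Let $q=\ell^e$. Let $Q(A,B)=A^\intercal B$, and let $P$ consist of the $K$ products computed by these workers. View both maps as bilinear over $\F_\ell$, so that
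\[
a=esr,\qquad b=est,\qquad c=ert.
\]
Put $\theta=\epsilon/9$, $\delta=\theta^3$, and $\kappa=2pmn$. Since $K\le pmn$, the spaces of $P$ satisfy the dimension bounds of Proposition \ref{prop:lin}. Also, $\min\{a,b\}/c=s/\max\{r,t\}$ and $\kappa/\delta\le(2pmn/\epsilon)^{13}$. So \eqref{eq:tall} with $C_\ell=13C_3$ implies \eqref{eq:hyp}. Finally, $\ell^{-\delta c/4}=q^{-\epsilon^3rt/2916}$ is below the assumed success probability. Hence the proposition applies.

As algebras, $\F\otimes_{\F_\ell}\overline\F_\ell\cong(\overline\F_\ell)^e$. After extending scalars, $Q$ therefore becomes $e\odot\langle r,s,t\rangle$, and $P$ becomes $eK\odot T_0$. By \eqref{eq:restr} and Lemma \ref{lem:robust},
\[
eK\,\zeta^*(T_0)\ge(1-\epsilon)\,e\,\zeta^*(\langle r,s,t\rangle).
\]
Now \eqref{eq:cancel} gives $K\ge(1-\epsilon)\Ra$, a contradiction.
\end{proof}

\begin{remark}
The same proof covers three stronger models. For randomized strategies, including secure ones, fix the best value of the randomness. For adaptive strategies, where each of the $K$ tasks may depend on earlier results, define $\psi_\tau$ in Step 1 using the encoders prescribed by the transcript $\tau$. The later steps use only one $\tau$. For a batch of $L$ independent products, replace $e$ by $eL$ in $Q$. The same $\kappa$ applies and gives $K\ge(1-\epsilon)L\Ra$, which matches the threshold $2LR-1$ of \cite{YA} up to a factor $(pmn)^{o(1)}$.
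\end{remark}

\subsection{Algebraic Converse in Characteristic Zero}

In characteristic zero, tangent spaces take the place of spread sets.

\begin{lemma}\label{lem:zero}
Let $\F$ have characteristic zero. Suppose that an arithmetic decoder of cost $D$ recovers $A^\intercal B$ from $K$ workers for all inputs. Then the following hold over $\overline\F$.
\begin{enumerate}
\item[(a)] $\langle r,s,t\rangle\le(K\odot T_0)\oplus(2D\odot\langle1,1,1\rangle)$.
\item[(b)] Restricting $A$ to some subspace of codimension at most $Krt/(mn)$ turns $\langle r,s,t\rangle$ into a tensor $T'\le K\odot T_0$. The same holds for $B$.
\item[(c)] $K\ge\max\{pm,pn\}$. If $s\ge t$, then also $K\ge mn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f,g$ be the combined encoders of the $K$ workers, and regard $Q$ and $P$ as bilinear maps on the ambient spaces of their graphs, as before. The set $\F^{s\times r}$ is Zariski dense in $\overline\F^{s\times r}$. So the Zariski closure of the graph of $f$ has an irreducible component $\mathcal X$ whose projection to $\overline\F^{s\times r}$ is dense. The points of the graph that lie in $\mathcal X$ are dense in $\mathcal X$. Choose $\mathcal Y$ similarly for $g$.

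Pairs of graph points are dense in the irreducible variety $\mathcal X\times\mathcal Y$. One of the finitely many programs is therefore selected on a dense subset. Let $O\subseteq\mathcal X\times\mathcal Y$ be the nonempty open set on which this program, applied to $P$, never divides by zero. Its output is regular on $O$ and equals $Q$ on a dense subset, hence on all of $O$.

By generic smoothness in characteristic zero, we can choose $(x_0,y_0)\in O$ such that the tangent spaces $U=T_{x_0}\mathcal X$ and $V=T_{y_0}\mathcal Y$ project onto the two input spaces. We may also assume that the input matrix $B_0$ in $y_0$ has full rank.

For $u\in U$ and $v\in V$, the pair $(x_0+\xi u,y_0+\eta v)$ is a point of $O$ over the ring $\overline\F[\xi,\eta]/(\xi^2,\eta^2)$. Run the program at this point. Every intermediate value has the form
\[
w=w_0+\xi w_1(u)+\eta w_2(v)+\xi\eta\,w_3(u,v),
\]
with $w_0$ constant, $w_1,w_2$ linear, and $w_3$ bilinear. By induction, $w_1(u)$ is a linear combination of the entries of $P(u,y_0)$. For a product $w=w'w''$, we have
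\[
w_3=w'_0w''_3+w''_0w'_3+w'_1(u)w''_2(v)+w''_1(u)w'_2(v).
\]
For a quotient $w'=w/w''$, solve the same equation for $w'_3$, using $w''_0\ne0$. So each counted operation introduces at most two new forms of rank one. The coefficients of $\xi\eta$ in the inputs and outputs are $P(u,v)$ and $Q(u,v)$. Thus
\begin{equation}\label{eq:jet}
Q(u,v)=\Lambda(P(u,v))+\sum_{i=1}^{2D}a_i(u)b_i(v)c_i,
\end{equation}
where $\Lambda$ is linear, the $c_i$ are fixed matrices, the $b_i$ are linear forms, and the $a_i(u)$ are linear combinations of the entries of $P(u,y_0)$.

Choosing linear sections of the projections of $U$ and $V$ proves (a). The sum in \eqref{eq:jet} vanishes on the subspace $\{u:P(u,y_0)=0\}$, which has codimension at most $Krt/(mn)$ in $U$. This proves (b) for $A$, and the case of $B$ is symmetric.

For (c), comparing coefficients of $\xi$ shows that $Q(u,y)$ is a linear function of $P(u,y)$, for each fixed $y$ with $(x_0,y)\in O$. If $u=(A,0)\in U$, it follows that $A^\intercal B=0$ for a dense set of matrices $B$, so $A=0$. Hence $U$ injects into the space of coded matrices, and $sr\le\dim U\le Ksr/(pm)$. This gives $K\ge pm$, and similarly $K\ge pn$. If $s\ge t$, the map $u\mapsto Q(u,y_0)$ is onto because $B_0$ has rank $t$. Hence $rt\le Krt/(mn)$.
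\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:zero}]
By symmetry, assume $t\le r$. The codimension in Lemma \ref{lem:zero}(b) is at most a fraction $Kt/(mns)$ of $sr$. If this fraction is at most $18^{-3}$, then Lemma \ref{lem:robust} with $\theta=1/18$ and \eqref{eq:cancel} give $K\ge\Ra/2$. Otherwise $K>mns/(5832\,t)$. Together with Lemma \ref{lem:zero}(c), this gives $K\ge\Kf/5832$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eff}]
Let $\alpha=\alpha_1+\alpha_2+\alpha_3$ be the sum of the exponents of $\zeta^*$. Applying $\zeta^*$ to Lemma \ref{lem:zero}(a) and using \eqref{eq:cancel}, we obtain
\[
\frac K{\Ra}+\frac{2D}{M^\alpha}\ge1.
\]
If $p=m=n\ge2$, then $\alpha=\omega$, which proves \eqref{eq:trade}.

In general, if $\alpha>2$, take $0<\eta<\alpha-2$. Then $2D/M^\alpha\to0$ as $M\to\infty$. Since $K$ is an integer, $K\ge\Ra$ for large $M$. If $\alpha\le2$, then
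\[
\Ra=m^{\alpha_1}p^{\alpha_2}n^{\alpha_3}\le\max\{pm,pn,mn\},
\]
because each exponent lies in $[0,1]$. The claim then follows from Lemma \ref{lem:zero}(c).
\end{proof}

\section{Characterization of the Optimum Recovery Threshold}\label{sec:ach}

We complete the proofs of Corollary \ref{cor:main} and Theorem \ref{th:zero}. In both, $N\ge R$, so a threshold of $N$ is achievable by a linear code. We may therefore assume that $N$ is at least the threshold being claimed.

\subsection{Linear Codes}

By \eqref{eq:YMA}, whose upper bound holds when $|\F|\ge N\ge R$, it suffices to show that $R\le\Ra^{1+o(1)}$ uniformly in $(p,m,n)$. We may work over the prime field.

Fix a positive integer $h$. By the definition of $\Ra$, there is a constant $c_h$ such that
\[
R(2^{iu},2^{ju},2^{ku})\le c_h2^u\Ra(2^{iu},2^{ju},2^{ku})
\]
for all $u\ge1$ and all $i,j,k\in\{0,\dots,h\}$. Given $p,m,n$, take $u=\lceil h^{-1}\log_2(2pmn)\rceil$ and round each parameter up to a power of $2^u$. Rounding multiplies $\Ra$ by at most $2^{3u}$. Hence
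\[
R\le c_h2^{4u}\Ra\le16c_h(2pmn)^{4/h}\Ra.
\]
Since $pmn\le\Ra^{3/2}$ and $h$ is arbitrary, $\Klin\le\Ra^{1+o(1)}$. Combining this with Theorem \ref{th:main} for $\epsilon=1/(2pmn)$ proves Corollary \ref{cor:main}.

\subsection{Forwarding the Inputs}

Let $r'=\lfloor\frac r{2m}\rfloor$, $s'=\lfloor\frac s{2p}\rfloor$, and $t'=\lfloor\frac t{2n}\rfloor$. Each is at least one third of the corresponding block dimension. Up to padding with zeros, let
\[
\tilde A_i^\intercal=\begin{bmatrix}X_i&0\\0&J\end{bmatrix},\qquad\tilde B_i=\begin{bmatrix}J'&0\\0&Y_i\end{bmatrix}.
\]
Here $X_i,J$ are $r'\times s'$, while $J',Y_i$ are $s'\times t'$, and $J,J'$ have ones on the main diagonal and zeros elsewhere. The product reveals $r'\min\{s',t'\}$ entries of $X_i$ and $t'\min\{r',s'\}$ entries of $Y_i$. These numbers are at least $sr/(9\Kf)$ and $st/(9\Kf)$, respectively.

Split the entries of each input into $K=\lceil9\Kf\rceil$ pieces, encode the pieces with an $(N,K)$ Reed--Solomon code, and place the coded pieces in the revealed positions. From any $K$ workers, the master recovers $A$ and $B$ linearly and then multiplies them. This decoder is arithmetic, which completes the proof of Theorem \ref{th:zero}.

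\section{Concluding Remarks}

We have shown that the role of bilinear complexity in coded matrix multiplication does not come from restricting attention to linear codes. For tall inputs over any finite field, the improved entangled polynomial code has the optimal exponent among all codes, and additive codes achieve capacity. In characteristic zero, with arithmetic decoders, the optimal exponent for every shape is attained either by that code or by forwarding the inputs.

Several questions remain. First, our bounds leave a factor $(pmn)^{o(1)}$ between $K^*$ and $\Klin$ for tall inputs, and we do not know whether the two are equal there. Second, our constant $C_\ell$ is large and grows with the characteristic. We have not proved analogues of Theorems \ref{th:zero} and \ref{th:eff} over a fixed finite field. Finally, our proofs use the fact that workers multiply their stored matrices. It would be interesting to determine the optimum threshold when they may return arbitrary functions of the same output size.

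\appendices
\section{Sums of Spread Sets}\label{app:mix}

In this appendix, we prove Lemma \ref{lem:mix}. We use the following two theorems, in which $L\ge2$ and $S$ is a nonempty subset of an $\F_\ell$-vector space.

\emph{Balog--Szemer\'edi--Gowers theorem} \cite[Section 2.5]{TV}. If $x_1+x_2=x_3+x_4$ has at least $|S|^3/L$ solutions in $S$, then some $S'\subseteq S$ satisfies $|S'|\ge L^{-O(1)}|S|$ and $|S'+S'|\le L^{O(1)}|S'|$.

\emph{Polynomial Freiman--Ruzsa theorem} \cite[Theorem 1.1]{GGMT2}. If $|S+S|\le L|S|$, then $S$ is covered by $(2L)^{O(\ell^3)}$ cosets of a subspace of size at most $|S|$.

We first restate them for distributions, by a standard level set argument.

\begin{lemma}\label{lem:pfr}
Let $\nu$ be a distribution on an $\F_\ell$-vector space, and let $\Delta=H_2(\nu*\nu)-H_2(\nu)\ge0$. There is a coset $x+V$ with
\[
\nu(x+V)\ge\ell^{-C_0(\Delta+1)},\qquad\dim V\le H_2(\nu)+C_0(\Delta+1).
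\]
\end{lemma}
\begin{proof}
Put $w=\|\nu\|_2^2$ and $L=8\ell^{\Delta/2}$, so that $\|\nu*\nu\|_2=8\sqrt w/L$. Let
\[
S=\{x:w/L^2\le\nu(x)\le Lw\},
\]
and let $\nu_S$ be the restriction of $\nu$ to $S$. The part of $\nu$ above $Lw$ has total mass at most $1/L$. The part below $w/L^2$ has $2$-norm at most $\sqrt w/L$. By Young's inequality, $\|(\nu-\nu_S)*\nu\|_2\le2\sqrt w/L$. Since $\nu*\nu\le\nu_S*\nu_S+2(\nu-\nu_S)*\nu$ pointwise, we get $\|\nu_S*\nu_S\|_2\ge4\sqrt w/L$.

The number of solutions of $x_1+x_2=x_3+x_4$ in $S$ is therefore at least $(Lw)^{-4}\|\nu_S*\nu_S\|_2^2\ge L^{-6}w^{-3}$. It is at most $|S|^3$, so $|S|\ge L^{-2}/w$. Since $|S|\le L^2/w$, it is also at least $L^{-12}|S|^3$. The two theorems give a subspace $V$ with $|V|\le L^2/w$, one of whose cosets contains at least $L^{-O(\ell^3)}|S|$ points of $S$. This coset has mass at least $L^{-O(\ell^3)}$. Finally, $\log L\le3+\Delta/2$.
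\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
After translation, assume that the spread set $S$ lies in $U$. Let $\nu_j=\nu^{*2^j}$, and define
\[
\eta=\frac1{3C_0},\qquad\gamma_0=\gamma,\qquad\gamma_{j+1}=\gamma_j+\eta\gamma_j(1-\gamma_j).
\]
We claim that for every $j\ge0$ and every subspace $U'\subseteq U$,
\begin{equation}\label{eq:ind}
H_2(\nu_j\bmod U')\ge\gamma_j\big(\dim(U/U')-j/\gamma\big).
\end{equation}
For $j=0$, this follows from spreadness. Assume it for $j$, and fix $U'$. Let $\nu'=\nu_j\bmod U'$, $h=H_2(\nu')$, and $d=\dim(U/U')-j/\gamma$, so that $h\ge\gamma_jd$.

Apply Lemma \ref{lem:pfr} to $\nu'$, and put $\Delta'=C_0(\Delta+1)$. The distribution $\nu'\bmod V$ has an atom of mass at least $\ell^{-\Delta'}$. Applying \eqref{eq:ind} to the preimage of $V$ in $U$ gives
\[
2\Delta'\ge H_2(\nu'\bmod V)\ge\gamma_j(d-\dim V)\ge\gamma_j(d-h-\Delta').
\]
Hence $\Delta\ge\eta\gamma_j(d-h)-1$, and
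\[
H_2(\nu'*\nu')=h+\Delta\ge(1-\eta\gamma_j)h+\eta\gamma_jd-1\ge\gamma_{j+1}d-1\ge\gamma_{j+1}(d-1/\gamma).
\]
This proves \eqref{eq:ind} for $j+1$.

We remove the term $j/\gamma$ by taking powers. For each $u\ge1$, the set $S^u$ is $\gamma$-spread with direction $U^u$. To see this, let $U'\subseteq U^u$ be a subspace. Let $U'_i$ consist of the $i$th components of those elements of $U'$ whose first $i-1$ components are zero. Then $\sum_i\dim U'_i=\dim U'$. For a point to lie in a given coset of $U'$, its $i$th component must lie in a coset of $U'_i$ determined by the earlier components. A uniform point of $S^u$ therefore does so with probability at most
\[
\prod_i\ell^{-\gamma\dim(U/U'_i)}=\ell^{-\gamma\dim(U^u/U')}.
\]
Now apply \eqref{eq:ind} to $S^u$ and the zero subspace, divide by $u$, and let $u\to\infty$. Since $H_2$ is additive on products, we obtain $H_2(\nu_j)\ge\gamma_j\dim U$.

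It remains to estimate $\gamma_j$. We have
\[
\frac{\gamma_{j+1}}{1-\gamma_{j+1}}=\frac{\gamma_j}{1-\gamma_j}\cdot\frac{1+\eta-\eta\gamma_j}{1-\eta\gamma_j}\ge(1+\eta)\frac{\gamma_j}{1-\gamma_j}.
\]
Thus $1-\gamma_j\le\gamma^{-1}(1+\eta)^{-j}$, which is at most $\gamma^2$ for $j=\lceil3\log(1/\gamma)/\log(1+\eta)\rceil$. Taking $k=2^j$ gives $k\le\gamma^{-C_1}$ for a suitable $C_1$.
\end{proof}

\end{document}
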